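\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand\AGL{\mathrm{AGL}}\newcommand\Aut{\mathrm{Aut}}
\newcommand\FF{\mathbb{F}}\newcommand\NN{\mathsf{N}}
\newcommand\PGaL{\mathrm{P\Gamma L}}\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSiL{\mathrm{P\Sigma L}}\newcommand\PSL{\mathrm{PSL}}
\newcommand\SL{\mathrm{SL}}\newcommand\Syl{\mathrm{Syl}}
\newcommand\la{\langle}\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Involutions and maximal subgroup perfect codes]{Involutions and maximal subgroup perfect codes in groups with socle $\PSL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

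\begin{abstract}
A subgroup of a finite group is a perfect code if, in some Cayley graph of the group, each vertex is within distance one of exactly one element of the subgroup. Qiao, Su, Xia, Zhang and Zhou determined when a point stabilizer of a primitive group with socle $\PSL_2(q)$ is a perfect code. We give a short proof of their theorem that uses neither a list of maximal subgroups nor a computer. It shows that their three exceptional families arise for the same reason.
\end{abstract}

\maketitle

\section{Introduction}

A set $C$ of vertices of a graph is a \emph{perfect code} if each vertex is at distance at most one from exactly one member of $C$. The study of such codes goes back to Biggs~\cite{B1973}. Following Huang, Xia and Zhou~\cite{HXZ2018}, we call a subgroup $H$ of a group $G$ a \emph{perfect code of $G$} if it is a perfect code in some simple undirected Cayley graph of $G$. All groups considered here are finite, and $e$ denotes the identity. The only fact about perfect codes that we take from the literature is the following criterion of Chen, Wang and Xia.

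\begin{theorem}[{\cite[Theorem~1.2]{CWX2020}}]\label{thm:CWX}
A subgroup $H$ of a group $G$ is a perfect code of $G$ if and only if the coset $aH$ contains an element with square $e$ whenever $a\in G$, $a^2\in H$ and $|H:H\cap H^a|$ is odd.
\end{theorem}

Ma, Walls, Wang and Zhou~\cite{MWWZ2020} showed that all subgroups of $\PSL_2(q)$ are perfect codes unless $q\equiv\pm1\pmod 8$, and Zhang~\cite{Z2023} gave a criterion for the remaining $q$ in terms of Sylow $2$-subgroups. Qiao, Su, Xia, Zhang and Zhou~\cite{QSXZZ} then asked which point stabilizers of primitive groups are perfect codes. For six of the eight O'Nan--Scott types they all are~\cite[Theorem~1.4]{QSXZZ}, and the proof takes only a few lines. The principal classification in their paper concerns the almost simple type. In its statement, $D_n$ is the dihedral group of order $n$.

\begin{theorem}[{\cite[Theorem~1.5]{QSXZZ}}]\label{thm:main}
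Let $M$ be a point stabilizer of a primitive almost simple group $G$ whose socle is $T=\PSL_2(q)$, where $q\geq4$. Then $M$ fails to be a perfect code of $G$ precisely in the following cases:
\begin{enumerate}[\rm(a)]
\item $q>7$, $q\equiv-1\pmod 8$, $|G/T|$ is odd, and $M\cap T\cong D_{q-1}$;
\item $q>9$, $q\equiv1\pmod 8$, $|G/T|$ is odd, and $M\cap T\cong D_{q+1}$;
\item $q\equiv1\pmod 8$, $|G/T|\equiv2\pmod 4$, $G\not\leq\PSiL_2(q)$, $G\not\geq\PGL_2(q)$, and $M\cap T\cong D_{q+1}$.
\end{enumerate}
\end{theorem}

The case $G=T$ was known earlier (see~\cite[Lemma~6.2]{QSXZZ} and the reference given there). The only proof of the full theorem that we know of is the one in~\cite{QSXZZ}. It analyses the extensions of $C_{2^n}\rtimes C_2$ by $C_2$, runs through the tables of maximal subgroups in~\cite{BHR2013}, and searches for quaternion subgroups in explicit Sylow $2$-subgroups of two extensions of $T$. Certain cases with $q\in\{7,9,11\}$ are settled by computer.

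The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these steps. Apart from Theorem~\ref{thm:CWX}, we need only the standard partition of $\PSL_2(q)$ and a textbook property of Frobenius groups. We obtain the theorem in the following uniform shape.

\begin{theorem}\label{thm:uniform}
Let $G$, $T$ and $M$ be as in Theorem~$\ref{thm:main}$. Then $M$ fails to be a perfect code of $G$ if and only if both of the following hold:
\begin{enumerate}[\rm(i)]
\item $q\equiv\varepsilon\pmod 8$ and $M\cap T\cong D_{q+\varepsilon}$ for some $\varepsilon\in\{1,-1\}$;
\item every involution of $G$ lies in $T$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:3}, and two observations account for the saving. First, if $M$ is not a perfect code, then $M\cap T$ is cyclic or is a Frobenius group with a complement of even order. This forces $M$ to normalize a member of the partition, which gives~(i) whether or not $M\cap T$ is maximal in $T$. Second, the calculations in Sylow subgroups can be replaced by squaring a single map $x\mapsto ax^s$ of the projective line (Lemma~\ref{lm:square}).

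The initial reduction is due to earlier authors. Lemma~\ref{lm:obstruction} combines~\cite[Theorem~1.1]{Z2023} with~\cite[Corollary~2.3]{CWX2020}, the latter being the local complement criterion of~\cite[Theorem~3.1]{QSXZZ}. Lemma~\ref{lm:cyclic} combines the idea of the Diamond Lemma~\cite[Lemma~4.1]{QSXZZ} with Zhang's use of dihedral Sylow subgroups in~\cite[Section~4]{Z2023}. We prove both lemmas in full.

Finally, in Section~\ref{sec:4} we shorten the proof of the other result of~\cite{QSXZZ} on almost simple groups. That result,~\cite[Theorem~1.7]{QSXZZ}, is the second assertion below.

\begin{theorem}\label{thm:SD}
A group with semidihedral Sylow $2$-subgroups is a perfect code of every group containing it. In particular, $\AGL_2(q)$ is a perfect code of $S_{q^2}$ for each prime power $q\equiv3\pmod4$.
\end{theorem}

\section{Preliminaries}\label{sec:2}

We write $n_2$ for the largest power of $2$ dividing $n$, $\Syl_2(H)$ for the set of Sylow $2$-subgroups of $H$, and $\NN_G(H)$ for the normalizer of $H$ in $G$. Permutations are composed from left to right, and $C_2\times C_2$ counts as dihedral.

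Let $H\leq G$. An \emph{obstruction} for $H$ in $G$ is a pair $(Q,R)$ of subgroups $Q<R$ of $G$ such that $Q\in\Syl_2(H)$, $|R:Q|=2$, and $R\setminus Q$ contains no involution. The proof of the next lemma follows the Sylow argument in~\cite{Z2023}.

\begin{lemma}\label{lm:obstruction}
A subgroup $H$ fails to be a perfect code of $G$ if and only if there is an obstruction for $H$ in $G$.
\end{lemma}

\begin{proof}
Let $a\in G\setminus H$ with $a^2\in H$, and put $D=H\cap H^a$. Then $a$ normalizes $D$ and $a^2\in D$, so $D$ has index $2$ in $E=D\la a\ra$. If $h\in H$ and $(ah)^2=e$, then $h^{-1}=(a^2h)^a\in D$. Thus the involutions in $aH$ are exactly those in $E\setminus D$. By Sylow's theorem, for each $R\in\Syl_2(E)$,
\begin{equation}\label{eq:coset}
\text{$aH$ contains an involution if and only if $R\setminus D$ does.}
\end{equation}

If $H$ is not a perfect code, then Theorem~\ref{thm:CWX} provides such an element $a$ with $|H:D|$ odd and with no involution in $aH$. Then $(R\cap D,R)$ is an obstruction. Conversely, given an obstruction $(Q,R)$, take $a\in R\setminus Q$. Then $a\notin H$, $a^2\in H$ and $Q\leq D$. Hence $|H:D|$ is odd and $R\in\Syl_2(E)$. By~\eqref{eq:coset} and Theorem~\ref{thm:CWX}, $H$ is not a perfect code.
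\end{proof}

The following property of Frobenius groups is classical.

\begin{lemma}[{\cite[Kapitel~V, \S\S7--8]{H1967}}]\label{lm:Frobenius}
Let $A$ be a proper subgroup of even order in a group $L$, and suppose that $A\cap A^g=1$ for all $g\in L\setminus A$. Then $A$ has an abelian normal complement in $L$, of order coprime to $|A|$.
\end{lemma}

We now turn to the projective groups.

\begin{notation}\label{nota}
In the rest of this section and in Section~\ref{sec:3}, $q=p^f\geq4$ with $p$ prime, and $T=\PSL_2(q)$. The group $\Aut(T)=\PGaL_2(q)$ acts on $\FF_q\cup\{\infty\}$, and $\PSiL_2(q)=T\la\phi\ra$, where $\phi\colon x\mapsto x^p$. For odd $q$ we have
\begin{equation}\label{eq:Out}
\PGaL_2(q)/T=(\PGL_2(q)/T)\times(\PSiL_2(q)/T)\cong C_2\times C_f.
\end{equation}
A \emph{torus} is a subgroup of $T$ that is maximal among the cyclic subgroups of order prime to $p$. Let $\mathcal P$ be the set of all tori and all Sylow $p$-subgroups of $T$. Clearly $\Aut(T)$ permutes $\mathcal P$.
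\end{notation}

\begin{lemma}[{\cite[Kapitel~II, 8.2--8.5]{H1967}}]\label{lm:partition}
For odd $q$, the following statements hold:
\begin{enumerate}[\rm(a)]
\item each non-identity element of $T$ lies in exactly one member of $\mathcal P$;
\item the tori form two conjugacy classes, of orders $(q-1)/2$ and $(q+1)/2$, and the first class contains $\{x\mapsto c^2x\mid c\in\FF_q^\times\}$;
\item if $X$ is a torus, then $\NN_T(X)$ is dihedral of order $2|X|$, and if $X$ is a Sylow $p$-subgroup, then $|\NN_T(X)|=q(q-1)/2$.
\end{enumerate}
\end{lemma}

Comparing these orders with $|T|=q(q^2-1)/2$, we see for odd $q$ that each subgroup of $T$ of odd prime power order lies in a member of $\mathcal P$, and that the Sylow $2$-subgroups of $T$ are dihedral. For even $q$ the Sylow $2$-subgroups are elementary abelian. As $\PGL_2(q)\leq\PSL_2(q^2)$, it follows for all $q$ that
\begin{equation}\label{eq:generated}
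\text{each $2$-subgroup of $\PGL_2(q)$ is cyclic or is generated by involutions.}
\end{equation}

The next lemma is the calculation that distinguishes the extensions of $T$ from one another.

\begin{lemma}\label{lm:square}
Let $q$ be odd, let $u\in T$ have order $4$, and let $t=u^2$. Suppose that $g\in\PGaL_2(q)\setminus\PGL_2(q)$ commutes with $t$ and that $g^2\in\la t\ra$. Then $g\in\PSiL_2(q)$ if and only if $g$ or $gu$ is an involution.
\end{lemma}

\begin{proof}
The field automorphism associated with $g$ has order $2$, so $q=r^2\equiv1\pmod 8$, where $r=p^{f/2}$. After conjugating in $T$, we may assume that $u\colon x\mapsto ix$, where $i^2=-1$. Now $g$ preserves the set $\{0,\infty\}$ of fixed points of $t$, so
\[
g\colon x\mapsto ax^s\quad\text{and}\quad gu\colon x\mapsto iax^s
\]
for some $a\in\FF_q^\times$ and $s=\pm r$. Put $\eta=a^{s+1}$. Since $s^2=q$, we have
\[
g^2\colon x\mapsto\eta x,\qquad (gu)^2\colon x\mapsto i^{s+1}\eta x,\qquad a^{(q-1)/2}=\eta^{(s-1)/2}.
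\]
Here $\eta=\pm1$, as $g^2\in\la t\ra$. By the first two formulas, neither $g$ nor $gu$ is an involution exactly when $\eta=-1$ and $s\equiv-1\pmod4$. By the third, this happens exactly when $a$ is a non-square. Finally, $x\mapsto x^s$ belongs to $\PSiL_2(q)$ because $-1$ is a square, so $a$ is a non-square exactly when $g\notin\PSiL_2(q)$.
\end{proof}

From this we recover the well-known description of the groups that have an involution outside $T$.

\begin{corollary}\label{cor:outer}
Let $q$ be odd and $T\leq G\leq\PGaL_2(q)$. Then the following statements hold:
\begin{enumerate}[\rm(a)]
\item each involution of $G$ lies in $\PGL_2(q)$ or in $\PSiL_2(q)$;
\item all involutions of $G$ lie in $T$ if and only if either $|G/T|$ is odd, or $|G/T|\equiv2\pmod4$, $G\not\leq\PSiL_2(q)$ and $G\not\geq\PGL_2(q)$. The second alternative implies $q\equiv1\pmod8$.
\end{enumerate}
\end{corollary}

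\begin{proof}
(a) Let $g\in G\setminus\PGL_2(q)$ be an involution. Then $q$ is a square, so $q\equiv1\pmod8$. The number of involutions in $T$ is odd, so $g$ commutes with one of them, say $t$. The torus containing $t$ has order $(q-1)/2\equiv0\pmod 4$, whence $t$ is a square in $T$. Now Lemma~\ref{lm:square} gives $g\in\PSiL_2(q)$.

(b) If $G\geq\PGL_2(q)$, then $G\setminus T$ contains the involution $x\mapsto-c/x$, where $c$ is a non-square. If $d=|G\cap\PSiL_2(q):T|$ is even, then $G\setminus T$ contains $\phi^{f/2}$. In view of~(a), all involutions of $G$ therefore lie in $T$ if and only if $G\not\geq\PGL_2(q)$ and $d$ is odd. This is the stated condition, since $d=|G/T|$ if $G\leq\PSiL_2(q)$ and $d=|G/T|/2$ otherwise. By~\eqref{eq:Out}, the second alternative requires $f$ to be even.
\end{proof}

\section{Obstructions and proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}}\label{sec:3}

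In this section, $G$, $T$ and $M$ are as in Theorem~\ref{thm:main}, and $L=M\cap T$. Thus $M$ is maximal in $G$ and $G=MT$. For each $Q\in\Syl_2(M)$, it follows that $Q\cap T\in\Syl_2(L)$ and that $QT/T$ is the Sylow $2$-subgroup of the abelian group $G/T$. The first three lemmas draw consequences from the following hypothesis.

\begin{hypothesis}\label{hypo}
The pair $(Q,R)$ is an obstruction for $M$ in $G$.
\end{hypothesis}

\begin{lemma}\label{lm:cyclic}
Under Hypothesis~$\ref{hypo}$, we have $R\cap T=\la u\ra$ and $Q\cap T=\la u^2\ra\neq1$ for some $u\in T$. Moreover, $q\equiv\varepsilon\pmod 8$ for some $\varepsilon=\pm1$, and $u$ lies in a torus $S$ of order $(q-\varepsilon)/2$.
\end{lemma}

\begin{proof}
Since $QT/T\in\Syl_2(G/T)$, we have $RT=QT$, and so $Q\cap T$ has index $2$ in $R\cap T$. It contains all involutions of $R\cap T$. Hence $R\cap T$ is not generated by involutions, and by~\eqref{eq:generated} it is cyclic of order at least $4$. Therefore $q$ is odd, and $R\cap T$ lies in a torus whose order $(q-\varepsilon)/2$ is divisible by $4$.
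\end{proof}

We keep the notation $u$, $\varepsilon$, $S$ in the next two lemmas, and write $t$ for the involution of $\la u\ra$. Note that $t\in Q\cap T\leq L$. The following lemma takes the place of the tables of maximal subgroups.

\begin{lemma}\label{lm:dihedral}
Under Hypothesis~$\ref{hypo}$, we have $M=\NN_G(X)$ for a torus $X$ of order $(q+\varepsilon)/2$. In particular, $L\cong D_{q+\varepsilon}$ and $u$ has order $4$.
\end{lemma}

\begin{proof}
Put $A=L\cap S$, so that $t\in A$. Suppose that $A\cap A^g\neq1$ for some $g\in L\setminus A$. Then $g\in\NN_T(S)\setminus S$ by Lemma~\ref{lm:partition}(a). As $\NN_T(S)$ is dihedral, $\la g,t\ra\cong C_2\times C_2$. This is impossible, since $L$ has the cyclic Sylow $2$-subgroup $\la u^2\ra$.

Hence either $L=A$, or Lemma~\ref{lm:Frobenius} applies and $L$ has a non-trivial normal Sylow subgroup of odd order. In both cases, some non-trivial characteristic subgroup $Y$ of $L$ lies in a member $X$ of $\mathcal P$. Now $M$ normalizes $Y$, and so it normalizes $X$, the only member of $\mathcal P$ containing $Y$. Since $T$ is simple and $M$ is maximal, we obtain $M=\NN_G(X)$ and $L=\NN_T(X)$.

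By Lemma~\ref{lm:cyclic}, $1<|L|_2<|S|_2$. If $X$ were a Sylow $p$-subgroup, then $|L|_2$ would be $|S|_2$ for $\varepsilon=1$ and $1$ for $\varepsilon=-1$. If $X$ were conjugate to $S$, then $|L|_2$ would be $2|S|_2$. Thus $X$ is a torus of odd order $(q+\varepsilon)/2$. Consequently $L\cong D_{q+\varepsilon}$ and $|\la u^2\ra|=|L|_2=2$.
\end{proof}

\begin{lemma}\label{lm:inner}
Under Hypothesis~$\ref{hypo}$, every involution of $G$ lies in $T$.
\end{lemma}

\begin{proof}
Suppose that $j\in G\setminus T$ is an involution. Since $jT\in QT/T$, we may choose $g\in Q\cap jT$. As $Q\cap T=\la t\ra$ is normal in $Q$, the element $g$ commutes with $t$, and $g^2\in\la t\ra$. The field automorphism associated with $g$ is $x\mapsto x^r$, where $r=1$ if $g\in\PGL_2(q)$ and $r^2=q$ otherwise.

Let $X=\la k\ra$ be the torus in Lemma~\ref{lm:dihedral}, of odd order $m=(q+\varepsilon)/2\geq3$, and write $k^g=k^n$. Each element of $X$ has a unique preimage of odd order in $\SL_2(q)$. The preimage of $k$ has eigenvalues $\lambda^{\pm1}$ with $\lambda$ of order $m$, and so that of $k^g$ has eigenvalues $\lambda^{\pm n}$. But the second matrix arises from the first by raising the entries to the $r$-th power and conjugating, so its eigenvalues are also $\lambda^{\pm r}$. Thus $n\equiv\pm r\pmod m$, and
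\[
k^{g^2}=k^{r^2}.
\]

Assume first that $g\in\PGL_2(q)$. Then $g^2$ centralizes $k$ while $t$ inverts $k$, so $g^2=e$. Hence $R\cap\PGL_2(q)$ contains the distinct involutions $g$ and $t$. By~\eqref{eq:generated} it is generated by involutions, and so it lies in $Q$. This contradicts $u\notin Q$.

Assume next that $g\notin\PGL_2(q)$. Then $q=r^2$, so $\varepsilon=1$ and $k^{g^2}=k^q=k^{-1}$. Thus $g$ is not an involution. By Corollary~\ref{cor:outer}(a), $j$ lies in $\PSiL_2(q)$, and hence so does $g$. Now Lemma~\ref{lm:square} shows that $gu\in R\setminus Q$ is an involution, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:uniform}$]
If $M$ is not a perfect code of $G$, then it has an obstruction by Lemma~\ref{lm:obstruction}, and Lemmas~\ref{lm:cyclic}--\ref{lm:inner} give~(i) and~(ii).

Conversely, assume~(i) and~(ii), and let $Q\in\Syl_2(M)$. By~(i), $Q\cap T=\la t\ra$ for an involution $t$, and the torus containing $t$ has order $(q-\varepsilon)/2\equiv0\pmod4$. Since $Q$ centralizes $t$, it normalizes this torus and its unique subgroup $U$ of order $4$. Put $R=QU$. Then $|R:Q|=2$ and $R\cap T=(Q\cap T)U=U$. By~(ii), $t$ is the only involution of $R$. Hence $(Q,R)$ is an obstruction, and $M$ is not a perfect code by Lemma~\ref{lm:obstruction}.
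\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By Corollary~\ref{cor:outer}(b), conditions~(i) and~(ii) of Theorem~\ref{thm:uniform} amount to cases~(a)--(c) with the inequalities $q>7$ and $q>9$ omitted. These inequalities hold automatically. Indeed, if $q\in\{7,9\}$ and $|G/T|$ is odd, then $G=T$ by~\eqref{eq:Out}. The subgroups $D_6$ of $\PSL_2(7)\cong\SL_3(2)$ are its Sylow $3$-normalizers, so each lies in a subgroup $S_4$. The subgroups $D_{10}$ of $\PSL_2(9)\cong A_6$ are its Sylow $5$-normalizers, so each lies in a subgroup $A_5$. Thus none of them is maximal.
\end{proof}

\section{Semidihedral groups and proof of Theorem~\ref{thm:SD}}\label{sec:4}

This section is independent of Section~\ref{sec:3}. Recall that a semidihedral group has the form
\begin{equation}\label{eq:SD}
\la x,y\mid x^n=y^2=e,\ x^y=x^{-1+n/2}\ra,
\end{equation}
where $n\geq8$ is a power of $2$. We use two facts that also underlie the proof in~\cite{QSXZZ}: a $2$-group with a unique involution is cyclic or generalized quaternion~\cite[Kapitel~III, 8.2]{H1967}, and $-1$ is not a square modulo $4$. Applying them directly to an obstruction avoids the description of normalizers in a wreath product that is needed there.

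\begin{proof}[Proof of Theorem~$\ref{thm:SD}$]
By Lemma~\ref{lm:obstruction}, it suffices for the first assertion to rule out an obstruction $(Q,R)$ with $Q$ as in~\eqref{eq:SD}. The elements of $Q\setminus\la x\ra$ have order at most $4$, so $\la x\ra$ is characteristic in $Q$ and normal in $R$. If $R/\la x\ra$ were cyclic, then $y$ would act on $\la x\ra$ as the square of an automorphism, which is impossible as $-1+n/2\equiv-1\pmod4$. Hence $R/\la x\ra\cong C_2\times C_2$.

For each $a\in R\setminus Q$, the group $\la x,a\ra=\la x\ra\cup\la x\ra a$ therefore has a unique involution. It is cyclic or generalized quaternion, and so $x^a=x^{\pm1}$. As $y$ is a product of two elements of $R\setminus Q$, we obtain $x^y=x^{\pm1}$, a contradiction.

Now let $q\equiv3\pmod4$ and $n=(q^2-1)_2=2(q+1)_2$, so that $q\equiv-1+n/2\pmod n$. Identify $\FF_q^2$ with $\FF_{q^2}$, let $x$ be multiplication by an element of order $n$, and let $y\colon v\mapsto v^q$. Then $\la x,y\ra$ is the group~\eqref{eq:SD}, and its order is $2n=|\AGL_2(q)|_2$. The second assertion thus follows from the first.
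\end{proof}

\end{document}
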